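\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\p{\partial}
\def\R{\mathbb{R}}
\def\f{\frac}
\def\eps{\epsilon}
\def\us{\bar u}
\def\Us{\bar U}
\def\Ps{\bar\Psi}
\def\cS{\mathcal S}
\def\cN{\mathcal N}
\def\cJ{\mathcal J}
\def\cB{\mathcal B}
\def\cT{\mathcal T}
\def\iy{\int_0^\infty}
\def\Lip{\mathrm{Lip}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Global analyticity and sharp asymptotic behavior of the 2D magnetic Prandtl model in the Prandtl--Hartmann regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady 2D magnetic Prandtl model in the Prandtl--Hartmann regime. A bounded nonnegative inflow profile with the prescribed far-field value generates a forward flow if and only if it is positive almost everywhere. This flow is unique, global, and real analytic up to the wall for $x>0$. No smallness, smoothness, monotonicity or compatibility is assumed. The flow converges to the Hartmann layer at the rate $o(e^{-x})$, together with all normal derivatives, and no better rate holds for all data. If the inflow deviation has a finite first moment, we find the leading term of the error. It has size $x^{-1}e^{-x}$ in the maximum norm and $x^{-3/2}e^{-x}$ near the wall. The regularity argument also shows that Oleinik's solutions of the classical steady Prandtl equation are analytic up to the wall whenever the pressure is analytic.
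\end{abstract}

\tableofcontents

\section{Introduction}

We consider the steady boundary layer of a conducting fluid along a flat wall, in the mixed Prandtl--Hartmann regime of G\'erard-Varet and Prestipino \cite{GVP}. For a constant outer flow, the velocity $(u,v)$ and the tangential magnetic component $b$ satisfy
\[
uu_x+vu_y-u_{yy}=b_y,\qquad u_y+b_{yy}=0,\qquad u_x+v_y=0\qquad(x,y>0).
\]
With $u\to1$ and $b_y\to0$ as $y\to\infty$, the second equation gives $b_y=1-u$. The problem therefore reduces to
\begin{equation}\label{PH}
\left\{\begin{aligned}
&uu_x+vu_y-u_{yy}+u-1=0,\qquad u_x+v_y=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=1,\qquad u|_{x=0}=u_0,
\end{aligned}\right.
\end{equation}
and $b=\int_0^y(1-u)\,dy'$. The equilibrium is the Hartmann layer $(\us,0)$, where $\us(y)=1-e^{-y}$.

Gao, Li and Yao \cite{GLY} proved two theorems on \eqref{PH}. The first gives derivative bounds of any finite order on a short interval $0\le x\le L$, for smooth, exponentially localized data with $u_0'(0)>0$ that satisfy a corresponding number of compatibility conditions. The second gives a global solution with
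\begin{equation}\label{old}
\|u-\us\|_{H^2_y}+\|u_y-\us_y\|_{L^\infty_y}\le Ce^{-x}
\end{equation}
for compatible data that are close to $\us$ in a weighted Sobolev norm. We remove these restrictions and determine the actual regularity and rate.

By a \emph{forward flow} on $(0,L)$ with inflow $u_0$ we mean a pair $(u,v)$ with the following properties. The function $u$ is bounded, and positive for $y>0$. Both $u$ and $v$ are continuous on $(0,L)\times[0,\infty)$, and $u_x,u_y,u_{yy},v_y$ are continuous for $y>0$. The equations and boundary conditions in \eqref{PH} hold for each $x\in(0,L)$, and $u(x,\cdot)\to u_0$ in $L^1_\loc([0,\infty))$ as $x\downarrow0$.

\begin{theo}[Global existence and analyticity]\label{T1}
Let $u_0\in L^\infty(\R_+)$ satisfy $u_0\ge0$ and $u_0(y)\to1$ as $y\to\infty$. Put $N=\max\{1,\|u_0\|_{L^\infty}\}$. A forward flow with inflow $u_0$ exists on some interval $(0,L)$ if and only if $u_0>0$ almost everywhere. In that case it is unique on every such interval, it exists on $(0,\infty)$, and $(u,v)$ is real analytic on $\{x>0,\ y\ge0\}$. For each $x_0\in(0,1]$ there is $C=C(N,x_0)$ such that
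\begin{equation}\label{anal}
C^{-1}\min\{y,1\}\le u\le N,\qquad |\p_x^j\p_y^ku|\le C^{1+j+k}j!\,k!\,(1+y)^j
\end{equation}
for all $x\ge x_0$, $y\ge0$ and $j,k\ge0$.
\end{theo}

Analyticity does not depend on the magnetic damping or on the sign of the pressure gradient.

\begin{theo}[Analyticity with a pressure gradient]\label{T2}
Let $\sigma\in\R$ and let $P$ be real analytic on $(0,L)$. Let $(u,v)$ have the continuity properties of a forward flow and solve
\begin{equation}\label{general}
uu_x+vu_y-u_{yy}+\sigma u=P(x),\qquad u_x+v_y=0,\qquad u|_{y=0}=v|_{y=0}=0.
\end{equation}
Assume that, locally uniformly in $x\in(0,L)$, the functions $u$ and $u_{yy}$ are bounded and $u\ge c\min\{y,1\}$ with $c>0$. Then $(u,v)$ is real analytic on $(0,L)\times[0,\infty)$.
\end{theo}

For $\sigma=0$, the hypotheses hold for Oleinik's solutions of the classical Prandtl equation \cite[Theorem 2.1.1]{OS} up to separation. Analyticity of $P$ is necessary for the conclusion, since $P(x)=-u_{yy}(x,0)$.

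To describe the downstream behavior, let $F$ be the solution of
\begin{equation}\label{Fode}
F'''=e^{-y}(F+F'),\qquad F(0)=F'(0)=0,\qquad F''(\infty)=1.
\end{equation}
It exists, is unique, and has $F''(0)>0$; see Section \ref{profile}. We write $U_0$ for the inflow as a function of its stream function, so that $U_0(\int_0^yu_0)=u_0(y)$.

\begin{theo}[Sharp asymptotic behavior]\label{T3}
Let $u$ be any of the global flows in Theorem \ref{T1}.

\smallskip\noindent{\rm(i)} Let $1\le p\le q\le\infty$ and $u_0-1\in L^p$, which is automatic for $p=\infty$. With $C=C(N)$, for all $x\ge1$ and $k\ge0$,
\begin{equation}\label{LpLq}
\|\p_y^k(u-\us)(x)\|_{L^q_y}\le C^{1+k}k!\,\big(1+\|u_0-1\|_{L^p}\big)\,x^{-\f12(\f1p-\f1q)}e^{-x}.
\end{equation}
For each $k$, the left side is in fact $o\big(x^{-\f12(\f1p-\f1q)}e^{-x}\big)$ as $x\to\infty$. If $|u_0-1|\le C_0(1+y)^{-l}$ with $l>1$, then for $x\ge x_0>0$, with $C=C(N,x_0,l,C_0)$,
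\begin{equation}\label{weighted}
(1+y)^l\,|\p_x^j\p_y^k(u-\us)|\le C^{1+j+k}j!\,k!\,(1+x)^{l/2}e^{-x}.
\end{equation}

\noindent{\rm(ii)} Let $\iy(1+y)|u_0-1|\,dy<\infty$. Then $\|\p_y^k(u-\us)(x)\|_{L^q_y}=O(x^{-1+\f1{2q}}e^{-x})$ for all $k\ge0$ and $1\le q\le\infty$. There is a constant $M=M(u_0)$ such that
\begin{equation}\label{expansion}
u(x,y)=\us(y)+x^{-3/2}e^{-x}\Big(MF'(y)e^{-y^2/(4x)}+\mathcal R(x,y)\Big),
\end{equation}
where, as $x\to\infty$,
\[
\|\mathcal R(x)\|_{L^q_y}=o\big(x^{\f12+\f1{2q}}\big)\quad(1\le q\le\infty),\qquad \mathcal R(x,\cdot)\to0\ \text{ in }C^\infty_\loc([0,\infty)).
\]
The constant is strictly monotone: if two different such inflows satisfy $U_0^{(1)}\le U_0^{(2)}$, then $M^{(1)}<M^{(2)}$.

\smallskip\noindent{\rm(iii)} For every positive function $\eps(x)\to0$ there is a smooth inflow, equal to $\us$ near $y=0$, such that $\|(u-\us)(x)\|_{L^\infty_y}\ge\eps(x)e^{-x}$ for all large $x$. For $k=0$, none of the powers of $x$ in \eqref{LpLq} can be lowered.
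\end{theo}

\begin{rema}
In case {\rm(ii)} we obtain
\[
\|u-\us\|_{L^\infty_y}=\big(\sqrt{2/e}\,|M|+o(1)\big)x^{-1}e^{-x},\qquad
u_y(x,0)=1+\big(MF''(0)+o(1)\big)x^{-3/2}e^{-x}.
\]
Since $M(\us)=0$, monotonicity gives arbitrarily small smooth perturbations with $M\ne0$. Along a strictly ordered family of inflows, $M$ vanishes at most once.
\end{rema}

\begin{rema}
The data for which \eqref{old} is proved in \cite{GLY} satisfy $u_0-1\in L^2$. Under this condition alone, {\rm(i)} gives $o(e^{-x})$ in every $H^k$ and $o(x^{-1/4}e^{-x})$ in every $W^{k,\infty}$. Our derivative estimates concern $x\ge x_0>0$, as they must for rough data. For the compatible data of \cite{GLY}, uniqueness shows that their local solution is the beginning of our global one. We do not treat reversed flow.
\end{rema}

\begin{rema}
Since $b_y-\us_y=-(u-\us)$, these results describe the magnetic field as well. In case {\rm(ii)},
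$b(x,\infty)=1-(2M+o(1))x^{-1/2}e^{-x}$. Thus the further condition $b(x,\infty)=1$ listed in \cite{GLY} holds in general only in the limit $x\to\infty$, and we do not impose it.
\end{rema}

We next place these results among earlier work.

\textbf{(I) The nonstationary Prandtl--Hartmann model.}
Xie and Yang \cite{XY} proved global stability of the Hartmann layer for analytic perturbations. Sobolev perturbations were treated in \cite{CRWZ}, and the Gevrey class of index $2$ in \cite{LXY}.

\textbf{(II) Regularity for stationary boundary layers.}
Oleinik constructed classical solutions by the von Mises transformation and the maximum principle. See \cite{OS}, which also treats the continuation of magnetic boundary layers for regular data. Guo and Iyer \cite{GI} obtained higher regularity for small $x$, and \cite{GLY} adapts their quotient estimate to \eqref{PH}. The closest result to Theorem \ref{T2} is due to Wang and Zhang \cite{WZ1}. They proved that Oleinik's solutions are $C^\infty$ up to the wall for $x>0$ when the pressure gradient is favorable. We know of no earlier proof of analyticity up to the wall.

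\textbf{(III) Downstream behavior of stationary boundary layers.}
Without a magnetic field, Serrin \cite{Serrin} proved convergence to the Blasius profile. Rates were given by Iyer \cite{Iyer} for small perturbations and by Wang and Zhang \cite{WZ2} for large localized data. Jia, Lei and Yuan \cite{JLY} found the sharp rate $x^{-1}$, using among other things a first moment condition like the one in Theorem \ref{T3}(ii). Gao and Zhao \cite{GZ} obtained sharp rates for derivatives. Li and Wang \cite{LW} recently proved algebraic rates for small perturbations of the suction profile, which has the same shape as $\us$ but solves a different problem. For \eqref{PH}, the best previous result known to us is \eqref{old}.

\textbf{Notations.}
Constants $c,C>0$ may change from line to line, and $f\sim g$ means $cg\le f\le Cg$. We put
\[
m(\psi)=\min\{\sqrt\psi,1\},\qquad \Ps(s)=s-1+e^{-s},\qquad \Us(\Ps(s))=\us(s).
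\]
Then $\Us\sim m$, $\ 0\le s-\Ps(s)\le1$, $\ 0<1-\Us\le e^{-\psi}$ and $\f12(\Us^2)''=1-1/\Us$. We use the complex Banach spaces $X=L^\infty(\R_+)$ and
\[
D=\{\phi\in W^{1,\infty}(\R_+):\ \phi(0)=0,\ m\phi''\in X\},\qquad \|\phi\|_D=\|\phi\|_X+\|m\phi''\|_X,
\]
and we write $\|\phi\|_\Lip=\|\phi\|_X+\|\phi'\|_X$. Finally, $\gamma=1/(2N)$ and $\omega_s(\psi)=\operatorname{sech}(\gamma(\psi-s))$. This weight satisfies $|\omega_s'|,|\omega_s''|\le\omega_s$ and $\omega_{s'}\le e^{\gamma|s-s'|}\omega_s$.

\section{Difficulties and outline of the proofs}\label{outline}

For a forward flow let $\Psi(x,y)=\int_0^yu\,dy'$. Integrating $u_x=-v_y$ over $(\delta,y)$ and letting $\delta\to0$ gives $\Psi_x=-v$. Define the von Mises unknowns by $U(x,\Psi(x,y))=u(x,y)$ and $w=U^2$. Then
\begin{equation}\label{dictionary}
w_x=2(uu_x+vu_y),\qquad w_\psi=2u_y,\qquad \sqrt w\,w_{\psi\psi}=2u_{yy}.
\end{equation}
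Hence \eqref{PH} becomes
\begin{equation}\label{VM}
\cN[U]:=U_x-\tfrac12(U^2)_{\psi\psi}-\f1U+1=0,\qquad\text{or equivalently}\qquad w_x=\sqrt w\,(w_{\psi\psi}-2)+2.
\end{equation}

The first difficulty is to produce a bound for $u_{yy}$ at the degenerate boundary from data that are only bounded. An inequality of Aronson--B\'enilan type \cite{AB} bounds $w_x$ from below. Together with a barrier, it forces $w_\psi\ge2\kappa>0$ near the wall. The quotient $w_x/(w_\psi-\kappa)$ then satisfies an equation with a quadratic absorption term, which bounds $w_x$ from above.

The second difficulty is analyticity at the wall. We show that $a\p_\psi^2$ is sectorial in $L^\infty$ whenever $a\sim m$, and solve \eqref{VM} for complex $x$. The use of maximal regularity to prove analyticity for a degenerate diffusion equation goes back to Angenent \cite{Angenent}; we use the weighted H\"older norms of \cite{Lunardi}. Once $w$ is holomorphic in $x$, the equation for $w/\psi$ becomes a regular Volterra equation in $\sqrt\psi$. We solve it by Nagumo's method for the Cauchy--Kovalevskaya theorem, see \cite{Walter}.

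The third difficulty is the size of the data. Multiples of the reference profile are familiar barriers in the Blasius problem, see for instance \cite{GZ}. Here $\lambda(x)\Us$ is a barrier when $\lambda$ solves the outer equation $\lambda\lambda'=1-\lambda$, and this gives the rate $e^{-x}$ for all data. Next, an inequality of Li--Yau type \cite{LY} turns positive solutions of the Dirichlet heat equation into supersolutions for $e^x(w-\Us^2)$. The algebraic factors and the profile follow from this comparison.

\section{Global existence and uniqueness in von Mises variables}

Let $u_0\ge0$ be as in Theorem \ref{T1}, and put $\Psi_0(y)=\int_0^yu_0$. The map $\Psi_0$ carries the measure $u_0\,dy$ to Lebesgue measure, and it is injective outside a null set of $u_0\,dy$. So $U_0(\Psi_0(y))=u_0(y)$ defines $U_0$ almost everywhere. We have $0<U_0\le N$, $U_0\to1$ at infinity, and
\begin{equation}\label{length}
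\int_0^{\Psi_0(y)}\f{d\psi}{U_0}=\big|\{u_0>0\}\cap(0,y)\big|.
\end{equation}

\begin{prop}\label{P-exist}
Equation \eqref{VM} has a smooth solution $0<U\le N$ in $\R_+\times\R_+$ with the following properties.

{\rm(a)} For each $x_0>0$ there is $\Lambda=\Lambda(N,x_0)$ such that $\|w(x)\|_D\le\Lambda$ and $w\ge m^2/\Lambda$ for $x\ge x_0$.

{\rm(b)} As $x\downarrow0$, $U\to U_0$ and $1/U\to1/U_0$ in $L^1_\loc([0,\infty))$.
\end{prop}

\subsection{Uniform estimates for the approximate problem}

For $0<\eps\le\f18$, choose $w_0^\eps$ smooth with bounded derivatives, equal to $\eps$ near $\psi=0$, and such that $\eps\le w_0^\eps\le N^2$ and $w_0^\eps\to U_0^2$ almost everywhere. Solve \eqref{VM} with initial value $w_0^\eps$ and boundary value $\eps$. The constants $\eps$ and $N^2$ are a subsolution and a supersolution, so this problem is uniformly parabolic. By the classical theory \cite[Chapter V]{LSU}, it has a global solution $\eps\le w^\eps\le N^2$, continuous on the closed quadrant, whose derivatives are bounded on $\{x\ge x',\ \psi\ge0\}$ for each $x'>0$.

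\begin{lemm}\label{L-unif}
With $t=\min\{x,1\}$,
\begin{equation}\label{barrier}
w^\eps(x,\psi)\ge\eps+\f t8\Big(1-e^{-\psi(t+\eps)^{-3/4}}\Big).
\end{equation}
Moreover $|w^\eps_x|+|w^\eps_\psi|+m|w^\eps_{\psi\psi}|\le C(N,x_0)$ for $x\ge x_0$.
\end{lemm}

\begin{proof}
We drop the index $\eps$ and assume $x_0\le1$.

\emph{Step 1: the barrier.} For $0\le x\le1$, call the right side of \eqref{barrier} $B$. Then $B\le\min\{\f14,x+\eps\}$, $B_x\le\f18$ and $\sqrt B\,|B_{\psi\psi}|\le\f18$, whereas $2-2\sqrt B\ge1$. So $B$ is a subsolution, and it equals $\eps$ on the parabolic boundary. This proves \eqref{barrier} for $x\le1$. For $x>1$, start the comparison at $x-1$. In particular, for $x\ge x_0/4$,
\begin{equation}\label{lower}
w\ge\eps+cm^2,\qquad w_\psi(x,0)\ge c.
\end{equation}

\emph{Step 2: the lower bound for $w_x$.} Set
\[
\mathcal M=\p_x-U\p_\psi^2-\f{w_x-2}{2w}.
\]
Differentiating \eqref{VM} gives $\mathcal Mw_x=\mathcal Mw_\psi=0$, and $\mathcal Mw=3-2U-\f12w_x$. Hence $Q=w_x/w$ solves
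\[
Q_x-UQ_{\psi\psi}-4U_\psi Q_\psi=\tfrac12Q^2+\f{2U-3}{U^2}\,Q,\qquad Q(x,0)=0.
\]
Since $(2U-3)/U^2\le\f13$, the function $-1-2/(x-x')$ is a subsolution for $x>x'>0$. Letting $x'\to0$, we obtain $w_x\ge-(1+2/x)w$.

By \eqref{VM} and \eqref{lower}, it follows that $w_{\psi\psi}\ge-C/m$ for $x\ge x_0/4$. As $1/m$ is integrable at $0$, there are $\kappa,\delta>0$, depending only on $N$ and $x_0$, such that
\[
w_\psi\ge2\kappa\qquad\text{for }x\ge x_0/4,\quad 0\le\psi\le\delta.
\]

\emph{Step 3: the upper bound for $w_x$.} By \eqref{lower}, the equation is uniformly parabolic in $\{x\ge x_0/4,\ \psi\ge\delta/2\}$, independently of $\eps$. Interior estimates give $|w_x|\le C$ for $x\ge x_0/2$ and $\psi\ge\delta$.

In $0\le\psi\le\delta$ put $g=w_\psi-\kappa\ge\kappa$. Then $\mathcal Mg=\kappa(w_x-2)/(2w)$, so $\tilde Q=w_x/g$ satisfies
\[
\tilde Q_x-U\tilde Q_{\psi\psi}-2U\f{g_\psi}g\tilde Q_\psi=-\f\kappa{2w}\,\tilde Q\Big(\tilde Q-\f2g\Big),\qquad\tilde Q(x,0)=0.
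\]
Let $C_1\ge2/\kappa$ bound $\tilde Q$ on $\psi=\delta$ for $x\ge x_0/2$. We claim that
\[
\tilde Q<C_1+\f{4N^2}{\kappa(x-x_0/2)}\qquad(x>x_0/2,\ 0\le\psi\le\delta).
\]
At a first point of equality, the left side of the equation for $\tilde Q$ would be at least $-4N^2\kappa^{-1}(x-x_0/2)^{-2}$. The right side would be at most $-8N^2\kappa^{-1}(x-x_0/2)^{-2}$. This proves the claim.

The bound $w_{\psi\psi}\ge-C/m$ also gives $w_\psi(\psi)\le w(\psi+1)-w(\psi)+C\le C$. Therefore $w_x=g\tilde Q\le C$ for $x\ge x_0$. The bound on $mw_{\psi\psi}$ now follows from \eqref{VM} and \eqref{lower}, and the bound on $|w_\psi|$ from \eqref{interp0}.
\end{proof}

\subsection{Global existence and the inflow trace}

\begin{proof}[\textbf{Proof of Proposition \ref{P-exist}}]
By Lemma \ref{L-unif} and interior estimates, a subsequence of $w^\eps$ converges in $C^\infty_\loc(\R_+\times\R_+)$ to a solution $w$. It satisfies (a), and \eqref{barrier} with $\eps=0$.

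The approximate solutions obey $U_x\ge\f12w_{\psi\psi}-1$ and $w_x\le\f23(U^3)_{\psi\psi}+2$. Testing with $0\le\zeta\in C_c^\infty(\R_+)$ and passing to the limit, we get
\[
\int U(x)\zeta\ge\int U_0\zeta-C_\zeta x,\qquad \int U(x)^2\zeta\le\int U_0^2\zeta+C_\zeta x.
\]
Approximating $U_0\zeta$ in $L^1$ by nonnegative test functions, the first inequality yields $\liminf_{x\downarrow0}\int UU_0\zeta\ge\int U_0^2\zeta$. Hence $\int(U-U_0)^2\zeta\to0$, which is the first half of (b).

For the second half, let $\eta>0$ and $B(U)=\int_U^Nt(t+\eta)^{-2}dt$. Then $0\le B(U)\le\log(N/U)$, and \eqref{VM} gives
\[
\p_x\f1{U+\eta}=\p_\psi^2B(U)-\f{2UU_\psi^2}{(U+\eta)^3}+\f{U-1}{U(U+\eta)^2}\le\p_\psi^2B(U)+1.
\]
Fix $R>0$ and a small $x$, and put $\ell=x^{3/4}$. Take a smooth $0\le\zeta\le1$ supported in $[\ell,R+\ell]$, equal to $1$ on $[2\ell,R]$, with $\|\zeta''\|_{L^1}\le C/\ell$. By \eqref{barrier}, $w(x',\psi)\ge x'/16$ for $x'\le x$ and $\psi\ge\ell$. Test with $\zeta$, integrate over $(0,x)$, and let $\eta\to0$. This gives
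\[
\int_{2\ell}^R\f{d\psi}{U(x)}\le\int_0^{R+\ell}\f{d\psi}{U_0}+(R+\ell)x+Cx^{1/4}(1+|\log x|).
\]
Also $\int_0^{2\ell}d\psi/U(x)\le C\ell x^{-1/2}=Cx^{1/4}$ by \eqref{barrier}. Thus $\limsup_{x\downarrow0}\int_0^R1/U\le\int_0^R1/U_0$, and the last integral is finite by \eqref{length}. Since $1/U\to1/U_0$ in measure on $(0,R)$, Scheff\'e's lemma gives convergence in $L^1(0,R)$.
\end{proof}

\subsection{Comparison and uniqueness}

\begin{lemm}\label{L-comp}
Let $0<U_1,U_2\le N'$ satisfy $\cN[U_1]\le0\le\cN[U_2]$ classically in $(x_1,x_2)\times\R_+$, with $U_1(x,0+)=0$ for each $x$. Then for $x_1<x'<x<x_2$ and $s\ge0$,
\[
\iy\omega_s\,(U_1-U_2)_+(x)\,d\psi\le e^{N'(x-x')}\iy\omega_s\,(U_1-U_2)_+(x')\,d\psi.
\]
\end{lemm}

\begin{proof}
Put $\theta=(U_1-U_2)_+$ and $Z=(U_1^2-U_2^2)_+\le2N'\theta$. Since $1/U$ is decreasing in $U$, Kato's inequality gives $\theta_x\le\f12Z_{\psi\psi}$ in distributions. Test with $\zeta=\min\{\omega_s,n(\psi-\delta)_+\}$. The measure $\zeta''$ is at most $\zeta$ plus $n$ times the unit mass at $\delta$. Hence
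\[
\int\zeta\theta(x)\le\int\zeta\theta(x')+\int_{x'}^x\Big(N'\!\int\zeta\theta(t)+\f n2Z(t,\delta)\Big)dt.
\]
Let $\delta\to0$, then $n\to\infty$, and apply Gronwall's lemma.
\end{proof}

The lemma extends to $x'=x_1$ when $U_1,U_2$ have traces there in $L^1_\loc$. In particular, a bounded positive solution of \eqref{VM} that vanishes at the wall is determined by its trace. For the solution of Proposition \ref{P-exist} we set
\[
\phi=w-\Us^2,\qquad J(x,s)=\iy\omega_s\,|U-\Us|(x,\psi)\,d\psi.
\]
Then, for $0\le x'\le x$,
\begin{equation}\label{Jprop}
J(x,s)\le e^{N(x-x')}J(x',s),\qquad J(x,s')\le e^{\gamma|s-s'|}J(x,s).
\end{equation}

\section{Analyticity up to the wall}

By \eqref{dictionary}, the von Mises form of \eqref{general} is
\begin{equation}\label{VMgen}
w_x=\sqrt w\,(w_{\psi\psi}-2\sigma)+2P(x).
\end{equation}
In Sections \ref{s41}--\ref{s43} we fix a point $x$ and numbers $0<\tau\le1\le\Lambda$, and assume the following.

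\smallskip\noindent
\textbf{(H)} $w$ is a real classical solution of \eqref{VMgen} on $[x-\tau,x+\tau]\times\R_+$, with $\|w(x')\|_D\le\Lambda$ and $w\ge m^2/\Lambda$ there. Moreover $|\sigma|\le\Lambda$, and $P$ is holomorphic and bounded by $\Lambda$ in $|z-x|<4\tau$.

\smallskip\noindent
Constants depend only on $\Lambda$ and $\tau$. By the \emph{Hartmann case} we mean that $P=\sigma=1$, $w$ is the solution of Proposition \ref{P-exist}, $x\ge x_0$ with $x_0\in(0,1]$, and $\tau=x_0/2$. In that case constants depend only on $N$ and $x_0$, and we write $\cJ(s)=J(x-x_0,s)$.

\subsection{Holomorphic extension in $x$}\label{s41}

Let $\Sigma_T=\{0<|z|<T,\ |\arg z|<\pi/8\}$ with $T\le1$. For a function $g$ on $\Sigma_T$, or on the segment $(0,T)$, and a norm $\|\cdot\|_*$, put
\begin{equation}\label{bracket}
[g]_*=\sup_z\|g(z)\|_*+\sup_{z,\ 0<t<1}\f{\|g(z)-g(tz)\|_*}{\sqrt{1-t}}.
\end{equation}
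Functions on $\Sigma_T$ are always taken holomorphic. Those with $[g]_X<\infty$ form a Banach algebra. For $A=a\p_\psi^2$ with $a\sim m$, Lemma \ref{L-maxreg} shows that $\eta=\cS g$, the solution of $\eta_z=A\eta+g$ with $\eta(0)=0$, satisfies
\begin{equation}\label{maxreg}
[\cS g]_D\le C[g]_X,\qquad [\cS g/m^2]_X\le[\cS g]_\Lip\le CT^{1/3}[g]_X.
\end{equation}

\begin{prop}\label{P-x}
There is $\rho>0$ such that $w$ extends to a holomorphic map from $\{|z-x|<\rho\}$ into $D$, with $\|w(z)\|_D\le C$ and $\re w\ge cm^2$. In the Hartmann case,
\begin{equation}\label{smoothing}
\|\omega_s\phi(z)\|_D\le C\cJ(s)\qquad(|z-x|<\rho,\ s\ge0).
\end{equation}
\end{prop}

\begin{proof}
Fix $x_1\in[x-\tau,x]$ and $T\le\tau$. Put $w_1=w(x_1)$, $a=\sqrt{w_1}\sim m$ and $A=a\p_\psi^2$.

\emph{Step 1: a holomorphic solution.} We seek $\tilde w(x_1+z)=w_1+\cS g(z)$ on $\Sigma_T$. With $\varrho=(1+\cS g/w_1)^{1/2}-1$, equation \eqref{VMgen} becomes
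\[
g=\mathcal F(g):=a\varrho\,(\cS g)_{\psi\psi}+a(1+\varrho)(w_1''-2\sigma)+2P(x_1+z).
\]
We have $[\mathcal F(0)]_X\le C_0$. On the ball $[g]_X\le2C_0$, estimate \eqref{maxreg} gives $[\cS g/w_1]_X\le\f14$ if $T$ is small. Expanding the square root in the Banach algebra, we find
\[
[\varrho]_X\le CT^{1/3},\qquad[\varrho-\tilde\varrho]_X\le CT^{1/3}[g-\tilde g]_X
\]
for $g,\tilde g$ in this ball. Consequently $[\mathcal F(g)-\mathcal F(\tilde g)]_X\le CT^{1/3}[g-\tilde g]_X$. For $T=T(\Lambda,\tau)$ small, $\mathcal F$ is a contraction of the ball. The resulting $\tilde w$ is real for real $z$, and satisfies $\|\tilde w\|_D\le C$ and $|\tilde w-w_1|\le w_1/4$.

\emph{Step 2: identification.} On the real segment, $d=\tilde w-w$ vanishes at $x_1$, obeys $|d|\le Cm^2$, and solves
\[
d_x-\sqrt{\tilde w}\,d_{\psi\psi}-\beta d=0,\qquad\beta=\f{w_{\psi\psi}-2\sigma}{\sqrt w+\sqrt{\tilde w}},\qquad|\beta|\le Cm^{-2}.
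\]
Applied to $B=e^{K_0x}\sqrt\psi$, this operator gives at least $(K_0+cm\psi^{-2}-Cm^{-2})B$, which is positive for $K_0$ large. Also $d/B\to0$ uniformly as $\psi\to0$ and as $\psi\to\infty$. So $d/B$ has neither a positive maximum nor a negative minimum, and $d=0$. Taking $x_1=x-T/2$ and $\rho=T/8$ proves the first assertion.

\emph{Step 3: the local estimate.} In the Hartmann case,
\begin{equation}\label{phieq}
\phi_x=\sqrt w\,\phi_{\psi\psi}-\f{2\phi}{\Us(\sqrt w+\Us)}.
\end{equation}
Therefore $\xi(z)=\omega_s\phi(x_1+z)$ satisfies $\xi_z=A\xi+\cB\xi$, where
\[
\cB\xi=a\varrho\,\xi_{\psi\psi}+\beta_1\xi_\psi+\beta_0\,\xi/m^2,\qquad[\beta_0]_X+[\beta_1]_X\le C
\]
uniformly in $s$. By \eqref{maxreg}, $[\cB\cS g]_X\le CT^{1/3}[g]_X\le\f12[g]_X$ after a further reduction of $T$. Suppose that $[\eta]_D<\infty$, $\eta(0)=0$ and $\eta_z=A\eta+\cB\eta+g$. Then $\eta=\cS(\cB\eta+g)$, so $[\cB\eta+g]_X\le2[g]_X$ and
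\begin{equation}\label{linear}
[\eta]_D\le C[g]_X.
\end{equation}
This holds on the sector and also on the segment.

On the sector, take $\eta=\xi-\xi(0)$. This gives
\begin{equation}\label{DD}
\sup_{\Sigma_T}\|\xi\|_D\le C\|\xi(0)\|_D.
\end{equation}

On the segment, take $\eta=z^2\xi$. This gives $Q:=[z^2\xi]_D\le C[z\xi]_X$. Put $Q_0=\sup\|z\xi\|_X$ and $Q_1=\sup\|\xi\|_{L^1}$, both over the segment. The equation for $\xi$ gives $\|z\p_z(z\xi)\|_X\le Q_0+CQ$. So the increment of $z\xi$ between $tz$ and $z$ is at most $\min\{2Q_0,(Q_0+CQ)\log(1/t)\}$, and
\[
[z\xi]_X\le C\big(Q_0+\sqrt{Q_0Q}\big).
\]
Hence $Q\le CQ_0$. By \eqref{interp}, $Q_0\le C\sqrt{Q_1Q}$, and so $Q\le CQ_1$.

We use this with $x_1=x-T$. Since $|\phi|\le2N|U-\Us|$, \eqref{Jprop} gives $Q_1\le C\cJ(s)$. Thus $\|\omega_s\phi(x-T/2)\|_D\le C\cJ(s)$. Now \eqref{DD} with $x_1=x-T/2$ proves \eqref{smoothing}.
\end{proof}

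\subsection{Holomorphic extension in the normal variable}

\begin{prop}\label{P-s}
There is $\delta\in(0,1)$ such that $W(z,s)=w(z,\Ps(s))/\us(s)^2$ extends holomorphically to
\[
\{|z-x|<\delta\}\times\{s\in\mathbb C:\operatorname{dist}(s,\R_+)<\delta\},
\]
with $|W|\le C$ and $\re W\ge c$. In the Hartmann case, $|W(z,s')-1|\le C\cJ(s)$ whenever $s\ge0$ and $|s'-s|<\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: two Volterra equations.} For $|z-x|<\rho$ we have
\[
w_{\psi\psi}=2\p_z\sqrt w-2P/\sqrt w+2\sigma.
\]
At the wall put $Z(z,r)=w(z,r^2)/r^2$ for $r\ge0$. Taylor's formula gives
\[
Z=w_\psi(z,0)+\sigma r^2+4r\int_0^1(1-t^2)\Big(t^2r^2\,\p_z\sqrt Z-\f P{\sqrt Z}\Big)(z,tr)\,dt,
\]
where only $Z$ and $\p_z\sqrt Z$ are evaluated at $(z,tr)$. At a point $\psi_0\ge\psi_*>0$ put instead $Z(z,r)=w(z,\psi_0+r)$ for real $|r|\le\psi_*/2$. Then
\[
Z=w(z,\psi_0)+rw_\psi(z,\psi_0)+\sigma r^2+2r^2\int_0^1(1-t)\Big(\p_z\sqrt Z-\f P{\sqrt Z}\Big)(z,tr)\,dt.
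\]
Both equations have the form $Z=Z_0+\cT Z$, where
\[
\cT Z(z,r)=r\int_0^1\Big(k_1(t,r)\,\p_z\sqrt Z(z,tr)+k_2(t,r)\f{P(z)}{\sqrt{Z(z,tr)}}\Big)dt.
\]
The $k_i$ are fixed polynomials, and $Z_0$ is holomorphic in $z$ and polynomial in $r$. Halve $\rho$. There are $c_1,r_0>0$ such that $\re Z_0\ge2c_1$ and $|Z_0|+|\p_zZ_0|\le C$ for complex $|r|\le r_0$, and such that the given $Z$ has $\re Z\ge c_1$ for the admissible real $|r|\le r_0$. In the second case the constants may depend on $\psi_*$, but not on $\psi_0$.

\emph{Step 2: solution for complex $r$.} For $K_0$ large, let
\[
d(z,r)=\rho-|z-x|-K_0|r|,\qquad\Omega=\{d>0\}\subset\mathbb C^2.
\]
We use two elementary facts. If $g$ is holomorphic in $z$ and $|g|\le d^{-\alpha}$, then $|\p_zg|\le2^{\alpha+1}d^{-\alpha-1}$ by Cauchy's estimate. Moreover,
\[
|r|\int_0^1d(z,tr)^{-\alpha}dt\le\f C{K_0}\times
\begin{cases}1,&\alpha=\f12,\\ d(z,r)^{1-\alpha},&\alpha=\f32,\ 2.\end{cases}
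\]
Let $\mathcal K$ be the set of holomorphic $Z$ on $\Omega$ with $|Z-Z_0|\le c_1$ and $|\p_z(Z-Z_0)|\le d^{-1/2}$. It is complete for the metric $\sup d|Z-\tilde Z|$.

For $Z\in\mathcal K$, the integrand of $\cT Z$ is at most $Cd(z,tr)^{-1/2}$, and its $z$-derivative is at most $Cd(z,tr)^{-3/2}$. Hence $|\cT Z|\le C/K_0$ and $|\p_z\cT Z|\le Cd^{-1/2}/K_0$. For any $Z,\tilde Z$ with real parts at least $c_1$, the same two facts give
\begin{equation}\label{nagumo}
\sup d\,|\cT Z-\cT\tilde Z|\le\f C{K_0}\sup d\,|Z-\tilde Z|.
\end{equation}
Fix $K_0$ so large that $Z\mapsto Z_0+\cT Z$ maps $\mathcal K$ into itself and $C/K_0\le\f12$ in \eqref{nagumo}. It then has a fixed point. The proof of \eqref{nagumo} uses holomorphy in $z$ only, so the inequality remains true when $r$ is restricted to the admissible real values. Therefore the fixed point extends the given $Z$.

In the Hartmann case we may assume that $\Us^2$ satisfies (H) with the same $\Lambda$. Let $\bar Z,\bar Z_0$ be the corresponding functions. By \eqref{nagumo} and \eqref{smoothing},
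\[
\sup d\,|Z-\bar Z|\le2\sup d\,|Z_0-\bar Z_0|\le C\cJ(\psi_0),
\]
with $\psi_0=0$ at the wall.

\emph{Step 3: the variable $s$.} Near $s=0$, the functions $r=\sqrt{\Ps(s)}=s/\sqrt2+\cdots$ and $\Ps/\us^2$ are holomorphic. So the result at the wall extends $W=Z\,\Ps/\us^2$ to a disc $|s|<2s_*$. For real $s\ge s_*$ use the interior result with $\psi_*=\Ps(s_*)$ and $\psi_0=\Ps(s)$. These extensions are defined on discs of uniform radius, are uniformly bounded, and agree on overlaps by the identity theorem. Since $\re W\ge c$ for real $s$, Cauchy's estimate preserves a positive lower bound when $\delta$ is small. The last assertion follows from Step 2, from $|\Ps(s)-s|\le1$, and from \eqref{Jprop}.
\end{proof}

\subsection{Return to physical variables}\label{s43}

In the variable $s$, the inverse von Mises transformation reads
\begin{equation}\label{inverse}
y=Y(x,s):=\int_0^sW(x,s')^{-1/2}ds',\qquad u=\us(s)\sqrt{W(x,s)},\qquad\Psi=\Ps(s).
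\end{equation}
Note that $\p_sY\sim1$.

\begin{prop}\label{P-y}
The functions $u$ and $\Psi$ defined by \eqref{inverse} are real analytic near each point $(x,y)$ with $y\ge0$. In the Hartmann case, with $y=Y(x,s)$,
\begin{equation}\label{pointwise}
|\p_x^j\p_y^k(u-\us)(x,y)|\le C^{1+j+k}j!\,k!\,\Theta^j\cJ(s),\qquad\Theta\le C\min\{1+y,\ 1+\|\cJ\|_{L^1}\}.
\end{equation}
\end{prop}

\begin{proof}
Put $\Theta=1+\sup_{|z-x|<\delta}|Y(z,s)-s|$. By Proposition \ref{P-s} and \eqref{Jprop}, it obeys the stated bounds. Schwarz's lemma gives $|Y(z,s)-y|\le C\Theta|z-x|$. Since $\re W^{-1/2}\ge c$, we also have $|Y(z,s')-Y(z,s)|\ge c|s'-s|$ for $|s'-s|<\delta$. By Rouch\'e's theorem, on a polydisc
\[
|z-x|<c/\Theta,\qquad|y'-y|<c,
\]
the equation $Y(z,\hat s)=y'$ has a unique solution $\hat s(z,y')$ with $|\hat s-s|<\delta/2$. This solution is holomorphic, and hence so are $u=\us(\hat s)\sqrt{W(z,\hat s)}$ and $\Psi=\Ps(\hat s)$.

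In the Hartmann case we have, on this polydisc,
\begin{equation}\label{split}
u-\us(y')=\us(\hat s)\big(\sqrt{W(z,\hat s)}-1\big)+e^{-y'}-e^{-\hat s}.
\end{equation}
The first term is at most $C\cJ(s)$. Since $u\le N$, we have $y\ge\Ps(s)/N$, so $\re y'$ and $\re\hat s$ are at least $s/N-2$. By \eqref{Jprop},
\[
|y'-\hat s|\le C\cJ(s)+C\int_0^s\cJ(s')\,ds'\le Ce^{\gamma s}\cJ(s).
\]
As $\gamma<1/N$, the remaining terms of \eqref{split} are also at most $C\cJ(s)$. Cauchy's inequalities give \eqref{pointwise}.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Locally uniformly in $x$, the bounds on $u$ and $u_{yy}$ imply a bound on $u_y$. Hence $u\sim\min\{y,1\}$, which means $w\sim m^2$. By \eqref{dictionary}, $w(x)$ is locally bounded in $D$. So (H) holds at every $x\in(0,L)$, and Proposition \ref{P-y} shows that $u=\Psi_y$ and $v=-\Psi_x$ are analytic up to the wall.
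\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
\emph{Existence.} Let $u_0>0$ almost everywhere. Take $U$ from Proposition \ref{P-exist}, define $u$ and $\Psi$ by \eqref{inverse}, and put $v=-\Psi_x$. By Proposition \ref{P-y} and \eqref{dictionary}, $(u,v)$ is analytic and satisfies the equations and the wall conditions. The bounds \eqref{anal} follow from \eqref{inverse}, \eqref{pointwise} and $J\le C$. Since $J(0,s)\to0$ as $s\to\infty$, \eqref{Jprop} and \eqref{pointwise} give $u\to1$ as $y\to\infty$.

By Proposition \ref{P-exist}(b) and \eqref{length}, $\mathcal Y(x,\psi)=\int_0^\psi d\psi'/U$ tends to $\Psi_0^{-1}(\psi)$ locally uniformly as $x\downarrow0$. Also $\mathcal Y\ge\psi/N$. For $\zeta\in C_c([0,\infty))$ and $n=1,2$ we deduce
\[
\int u^n\zeta\,dy=\int U^{n-1}\zeta(\mathcal Y)\,d\psi\longrightarrow\int U_0^{n-1}\zeta(\Psi_0^{-1})\,d\psi=\int u_0^n\zeta\,dy.
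\]
Hence $u\to u_0$ in $L^2_\loc([0,\infty))$.

\emph{Uniqueness and necessity.} Take any forward flow with inflow $u_0\ge0$, and let $\tilde U$ be its von Mises transform. Its stream function tends to $\Psi_0$ locally uniformly. So, for $\zeta$ and $n$ as above,
\[
\int\tilde U^n\zeta\,d\psi=\int u^{n+1}\zeta(\Psi)\,dy\longrightarrow\int u_0^{n+1}\zeta(\Psi_0)\,dy=\int U_0^n\zeta\,d\psi.
\]
Thus $\tilde U\to U_0$ in $L^2_\loc$, and Lemma \ref{L-comp} gives $\tilde U=U$. This determines $u$ and $v$. Finally, by Proposition \ref{P-exist}(b) and \eqref{length}, for every $y$,
\[
y=\int_0^{\Psi(x,y)}\f{d\psi}{U(x,\psi)}\longrightarrow\big|\{u_0>0\}\cap(0,y)\big|\qquad(x\downarrow0).
\]
Therefore $u_0>0$ almost everywhere.
\end{proof}

\section{Asymptotic behavior}

\subsection{Decay in von Mises variables}

In this subsection constants depend only on $N$.

\begin{lemm}\label{L-exp}
For $x\ge1$ we have $\|U/\Us-1\|_X+\|\phi(x)\|_D\le Ce^{-x}$.
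\end{lemm}

\begin{proof}
Let $\lambda(x)>0$ solve $\lambda\lambda'=1-\lambda$. Using $\f12(\Us^2)''=1-1/\Us$, we compute
\[
\lambda\Us\,\cN[\lambda\Us]=(\lambda-1)(1-\Us)(1+\Us+\lambda+\lambda^2).
\]
So $\lambda\Us$ is a subsolution if $\lambda<1$ and a supersolution if $\lambda>1$. The quantity $(\lambda-1)e^{\lambda+x}$ is constant. Hence $\lambda-1$ keeps its sign and is $O(e^{-x})$. By Proposition \ref{P-exist}(a), $C^{-1}\Us\le U\le C\Us$ at $x=1$. Lemma \ref{L-comp} now bounds $U/\Us-1$. It follows that $J(x,s)\le Ce^{-x}$ for all $x\ge0$, and \eqref{smoothing} with $x_0=1$ bounds $\|\phi(x)\|_D$.
\end{proof}

Put $f=e^x\phi$ and $V=\Us^{-2}-1$. Then $2(1-\Us)\le V\le Ce^{-\psi}m^{-2}$. Equation \eqref{phieq} can be written as
\begin{equation}\label{feq}
\mathcal Pf:=f_x-\Us f_{\psi\psi}+(1-E)Vf-Ef=0,\qquad E=\f{\Us^2\phi_{\psi\psi}+U-\Us}{U+\Us}.
\end{equation}
By Lemma \ref{L-exp}, $|E|\le C_*e^{-x}$ for $x\ge1$.

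The Dirichlet heat kernel of the half-line is
\begin{equation}\label{heat}
G(x,\psi,\psi')=\f{e^{-(\psi-\psi')^2/4x}}{\sqrt{4\pi x}}\big(1-e^{-\psi\psi'/x}\big)=\f1{4\sqrt\pi\,x^{3/2}}\int_{|\psi-\psi'|}^{\psi+\psi'}re^{-r^2/4x}\,dr.
\end{equation}
We also set
\[
\mu(x,s)=\min\Big\{1,\f{1+s}{\sqrt{1+x}}\Big\},\qquad K(x,s,s')=\f{\mu(x,s)\mu(x,s')}{\sqrt{1+x}}\exp\Big(-\f{\gamma|s-s'|}{2\sqrt{1+x}}\Big).
\]

\begin{prop}\label{P-master}
Let $H(x,\psi)=\iy G(x,\psi,\psi')J(0,\psi')\,d\psi'$. Then $|f|\le CH$ for $x\ge1$. For all $x,s\ge0$,
\begin{equation}\label{master}
J(x,s)\le Ce^{-x}\iy K(x,s,s')\,|U_0-\Us|(s')\,ds'.
\end{equation}
\end{prop}

\begin{proof}
By the second formula in \eqref{heat}, $x^{3/2}H$ is nondecreasing in $x$. Thus $H_x\ge-H$ for $x\ge2$. Choose $x_1\ge2$ with $C_*e^{-x_1}\le\f12$, and let $\beta(x)=-C_*e^{-x}$. For $x\ge x_1$,
\begin{equation}\label{super}
e^{-\beta}\,\mathcal P(e^\beta H)=(1-\Us)H_x+(1-E)VH+(\beta'-E)H\ge\big(\tfrac12V-(1-\Us)\big)H\ge0.
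\end{equation}
For $1\le x\le x_1$, \eqref{smoothing}, \eqref{interp} and \eqref{Jprop} give $|f(x,\psi)|\le Cm^2J(0,\psi)$. On the same range, integrating only over $\psi+1<\psi'<\psi+2$ gives $H\ge cm^2J(0,\psi)$. So $|f|\le CH$ for $1\le x\le x_1$. For $x\ge x_1$, the zeroth-order coefficient of $\mathcal P$ is bounded below and the diffusion coefficient is bounded. The functions $f$ and $H$ are bounded and vanish at the wall. The maximum principle and \eqref{super} therefore give $|f|\le CH$ for all $x\ge1$.

For $a,a'>0$ we have $\min\{1,aa'\}\le(1+|a-a'|)\min\{1,a\}\min\{1,a'\}$. So the first formula in \eqref{heat} gives
\[
G(x,\psi,\psi')\le Cm(\psi)^2K(x,\psi,\psi')\qquad(x\ge1).
\]
Moreover $K(x,\psi,\psi')\le(1+|\psi-s|)e^{\gamma|\psi-s|/2}K(x,s,\psi')$. Hence $\int\omega_s(\psi)K(x,\psi,\psi')\,d\psi\le CK(x,s,\psi')$, and likewise in the other variable. Since $|U-\Us|\le Ce^{-x}H/m$, we obtain \eqref{master} for $x\ge1$. For $x\le1$ it follows from \eqref{Jprop}, because then $\omega_s(s')\le CK(x,s,s')$.
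\end{proof}

\subsection{Proof of Theorem \ref{T3}(i)}

Let $K_x$ be the integral operator with kernel $K(x,\cdot,\cdot)$. Young's and Minkowski's inequalities give
\begin{equation}\label{Kbounds}
\|K_xg\|_{L^q}\le C(1+x)^{-\f12(\f1p-\f1q)}\|g\|_{L^p},\qquad\|K_xg\|_{L^q}\le C(1+x)^{-1+\f1{2q}}\|(1+s)g\|_{L^1}.
\end{equation}
Since $d\psi=u_0\,dy\le N\,dy$, we have $\|U_0-\Us\|_{L^p}\le C(1+\|u_0-1\|_{L^p})$. Now \eqref{LpLq} follows from \eqref{pointwise} with $x_0=1$, from \eqref{master}, and from $\p_sY\sim1$.

The function $|U_0-\Us|$ is a limit in $L^p$ of bounded, compactly supported functions. This is true also for $p=\infty$, because it tends to zero at infinity. For such functions the second bound in \eqref{Kbounds} decays strictly faster than the first. This proves the $o$-statement.

Finally, let $|u_0-1|\le C_0(1+y)^{-l}$ with $l>1$. Then $|U_0-\Us|\le C(1+\psi)^{-l}$. As $1+s\le(1+s')(1+|s-s'|)$, \eqref{master} gives
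\[
J(x,s)\le C(1+x)^{l/2}e^{-x}(1+s)^{-l}.
\]
In particular $\Theta\le C$ in \eqref{pointwise}, and \eqref{weighted} follows. \qed

\subsection{The leading term: proof of Theorem \ref{T3}(ii)}\label{profile}

Constants may now depend on $u_0$. The hypothesis implies that $(1+\psi)|U_0-\Us|$ and $(1+s)J(0,s)$ are integrable. The asserted $O$-bound follows from \eqref{pointwise}, \eqref{master} and \eqref{Kbounds}. We also have $J(x,s)\le C(1+x)^{-3/2}e^{-x}(1+s)$. By \eqref{smoothing}, \eqref{feq} and Proposition \ref{P-master}, for $x\ge1$,
\begin{equation}\label{local}
\f{|f|}{m^2}+|f_\psi|+m|f_{\psi\psi}|+|f_x|\le Cx^{-3/2}(1+\psi),\qquad\|H\|_{L^\infty}+\iy(1+\psi)H\,d\psi\le C.
\end{equation}

\emph{Step 1: the stationary profile.} Solve the equation in \eqref{Fode} with $F(0)=F'(0)=0$ and $F''(0)=1$. Then $F''$ is positive and increasing, so $F+F'\le(y+\f12y^2)F''$. Integrating $F'''/F''$ gives $F''\le e^2$. After normalization we obtain the solution of \eqref{Fode}, with $F''(0)>0$ and $|F'(y)-y|\le C$.

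Define $h$ by $h(\Ps(s))=\us F'-\us'F$. Then $h'(\Ps(s))=F''+e^{-s}F/\us$, and one more differentiation, with \eqref{Fode}, gives $\Us h''=Vh$. We record that
\begin{equation}\label{hprop}
h\sim\psi,\qquad|h-\psi|\le C,\qquad F'(s)=\f{h(\Ps(s))}{\us(s)}+e^{-s}\int_0^s\f{h(\Ps(s'))}{\us(s')^2}\,ds'.
\end{equation}
The last identity holds because $(F/\us)'=h(\Ps)/\us^2$.

\emph{Step 2: the outer region.} By \eqref{feq} and \eqref{local}, the function $S=f_x-f_{\psi\psi}=(\Us-1)f_{\psi\psi}-(1-E)Vf+Ef$ satisfies
\begin{equation}\label{source}
|S|\le Cx^{-3/2}m^{-1}e^{-\psi/2}+Ce^{-x}H,\qquad\iy\psi|S|\,d\psi\le Cx^{-3/2}.
\end{equation}
Duhamel's formula reads
\[
f(x)=\iy G(x-1,\cdot,\psi')f(1,\psi')\,d\psi'+\int_1^x\!\iy G(x-t,\cdot,\psi')S(t,\psi')\,d\psi'dt.
\]
The kernel $G$ conserves the first moment. So the limit
\[
M:=\f1{4\sqrt\pi}\lim_{x\to\infty}\iy\psi f\,d\psi=\f1{4\sqrt\pi}\Big(\iy\psi f(1)\,d\psi+\int_1^\infty\!\!\iy\psi S\,d\psi\,dt\Big)
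\]
exists. Put $\Gamma=x^{-3/2}\psi e^{-\psi^2/4x}$ and
\[
\|g\|_{(x)}=x^{1/2}\|g\|_{L^1}+x\|g\|_{L^\infty}+x^{3/2}\|g/\psi\|_{L^\infty}.
\]
If $g_\tau$ is the heat kernel of the line, then $G(\tau,a,a')/a'=-\f1{a'}\int_{-a'}^{a'}g_\tau'(a+r)\,dr$. As a function of $a$, this is odd. It is bounded in $L^1\cap W^{1,\infty}$ for $\f12\le\tau\le1$ and $a'>0$, and it converges there to $-2g_1'$ as $(\tau,a')\to(1,0)$. After scaling, this says that
\[
\|G(x-t,\cdot,\psi')\|_{(x)}\le C\psi'\quad(t\le x/2),\qquad\Big\|G(x-t,\cdot,\psi')-\f{\psi'}{2\sqrt\pi}\Gamma\Big\|_{(x)}\to0
\]
as $x\to\infty$ with $t,\psi'$ fixed. Let $R_2$ be the part of the Duhamel integral with $t>x/2$. By dominated convergence,
\begin{equation}\label{outer}
f=2M\Gamma+R_1+R_2,\qquad\|R_1\|_{(x)}\to0.
\end{equation}
We have $\int G(\tau,\psi,\psi')\,d\psi\le\psi'/\sqrt\tau$ and $\iy G(\tau,\psi,\psi')\,d\tau=\min\{\psi,\psi'\}$. With \eqref{source}, these give
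\begin{equation}\label{R2}
\|R_2\|_{L^1}\le Cx^{-1},\qquad\|R_2\|_{L^\infty}\le Cx^{-3/2}.
\end{equation}

\emph{Step 3: the inner region.} We claim that $x^{3/2}f\to2Mh$ locally uniformly. Let $x_n\to\infty$. By \eqref{local}, a subsequence of $x_n^{3/2}f(x_n+t,\psi)$ converges locally uniformly on $\R\times[0,\infty)$ to some $f_\infty$. The limit is a distributional, hence smooth, solution of $\p_tf_\infty=\Us\p_\psi^2f_\infty-Vf_\infty$ for $\psi>0$. By \eqref{local}, \eqref{outer} and \eqref{R2}, it satisfies $|f_\infty|\le C\psi$ and $|f_\infty-2M\psi|\le C$.

So $g=f_\infty-2Mh$ solves the same equation, and $|g|\le Cm^2$ for all $t\in\R$. For $T>0$, the function $\operatorname{erf}\big(\psi/(2\sqrt{t+T+2})\big)$ is a supersolution on $t\ge-T$, by \eqref{super} with $E=\beta=0$. A multiple of it, independent of $T$, dominates $|g|$ at $t=-T$ and hence for all later $t$. Letting $T\to\infty$ gives $g=0$. This proves the claim.

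\emph{Step 4: physical variables.} Let $\psi=\Ps(s)$ and $y=Y(x,s)$. By Lemma \ref{L-exp},
\[
u-\us(y)=\f\phi{U+\Us}+e^{-y}-e^{-s},\qquad s-y=\int_0^s\big(1+O(e^{-x})\big)\f{\phi}{2\Us^2}\,ds'.
\]
By \eqref{local}, $|y-s|\le Ce^{-x}\min\{1,x^{-3/2}(1+s)^2\}$. Step 3, dominated convergence and \eqref{hprop} give, for each $s>0$,
\[
x^{3/2}e^x(u-\us)(x,Y(x,s))\longrightarrow MF'(s).
\]
By \eqref{pointwise}, the functions $x^{3/2}e^x(u-\us)(x,\cdot)$ are bounded in $C^k([0,R])$ for all $k$ and $R$. Since $Y(x,s)\to s$, they converge to $MF'$ in $C^\infty_\loc$. Thus $\mathcal R\to0$ in $C^\infty_\loc([0,\infty))$.

For the $L^q$ estimate, note that
\begin{equation}\label{half}
\Big|\f f{U+\Us}-\f f2\Big|\le C(e^{-\psi}+e^{-x})\f{|f|}m.
\end{equation}
With \eqref{local} and the bound on $|y-s|$, this shows that $x^{3/2}e^x(u-\us)-\f12x^{3/2}f$ is bounded in $L^1_y\cap L^\infty_y$. The measures $dy$ and $d\psi$ are comparable for $\psi\ge1$, and $x^{3/2}f$ is bounded for $\psi\le1$. So \eqref{outer} and \eqref{R2} give
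\[
\big\|x^{3/2}e^x(u-\us)-M\psi e^{-\psi^2/4x}\big\|_{L^q_y}=o\big(x^{\f12+\f1{2q}}\big).
\]
Finally, $|\psi-y|+|F'(y)-y|\le C$. Replacing $\psi e^{-\psi^2/4x}$ by $F'(y)e^{-y^2/4x}$ therefore costs at most $Ce^{-y^2/8x}$, whose $L^q$ norm is $O(x^{1/(2q)})$. This proves \eqref{expansion}.

\emph{Step 5: strict monotonicity.} Let $U_1,U_2$ be the solutions with the two given inflows. By Lemma \ref{L-comp}, $\theta=e^x(U_2-U_1)\ge0$. With $a=\f12(U_1+U_2)$,
\begin{equation}\label{thetaeq}
\theta_x=(a\theta)_{\psi\psi}+\Big(1-\f1{U_1U_2}\Big)\theta.
\end{equation}
The function $\theta(x,\cdot)$ does not vanish identically for any $x>0$. Otherwise $U_1=U_2$ downstream by uniqueness, hence everywhere by analyticity, and the inflows would coincide.

Let $\zeta=h-K_0e^{-x}\psi$. For fixed $K_0>0$ and large $x$, we have $\zeta\sim\psi$. Lemma \ref{L-exp} and $\Us h''=Vh$ give
\[
\zeta_x+a\zeta_{\psi\psi}+\Big(1-\f1{U_1U_2}\Big)\zeta\ge e^{-x}V(K_0\psi-Ch)-Ce^{-x}\zeta,
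\]
with $C$ independent of $K_0$. Choose $K_0$ so that $K_0\psi\ge Ch$, and test \eqref{thetaeq} with $\zeta$. There are no boundary terms, because $a\theta\in D$, $\zeta(x,0)=0$ and $(1+\psi)\theta\in L^1$. We obtain, in integrated form,
\[
\f d{dx}\int\theta\zeta\,d\psi\ge-Ce^{-x}\int\theta\zeta\,d\psi
\]
for large $x$. Hence $\int\psi\theta\,d\psi$ stays bounded away from zero. By \eqref{half} and \eqref{local}, it tends to $2\sqrt\pi\,(M^{(2)}-M^{(1)})$. So $M^{(2)}>M^{(1)}$. \qed

\subsection{Optimality: proof of Theorem \ref{T3}(iii)}

Take $U_0=\Us+\theta_0$, where $\theta_0\ge0$ is smooth, vanishes near $\psi=0$, and tends to zero at infinity. The corresponding $u_0$ is smooth and equals $\us$ near the wall. By Lemma \ref{L-comp}, $U\ge\Us$.

We use \eqref{thetaeq} with $U_1=\Us$ and $U_2=U$. For $R\ge1$, let $\zeta=\sin(\pi(\psi-R)/R)$ on $[R,2R]$ and $\zeta=0$ elsewhere. Then $\zeta''\ge-\pi^2R^{-2}\zeta$ as measures. On the support of $\zeta$ we have $a\le N$ and $1/(U\Us)\le1+Ce^{-R}$. Hence
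\[
\f d{dx}\int\theta\zeta\,d\psi\ge-\big(N\pi^2R^{-2}+Ce^{-R}\big)\int\theta\zeta\,d\psi.
\]
Integrating over $0<x<R^2$ gives $\int\theta(R^2)\zeta\ge cR\inf_{[R,2R]}\theta_0$.

Since $U\ge\Us$, we have $Y(x,s)\le s$. So $u-\us\ge U-\Us$ at corresponding points. Also $dy\ge d\psi/N$. H\"older's inequality now yields, for $x\ge1$,
\[
\|(u-\us)(x)\|_{L^q_y}\ge c\,x^{\f1{2q}}e^{-x}\inf_{\sqrt x\le\psi\le2\sqrt x}\theta_0(\psi).
\]
Choosing $\theta_0(\psi)\ge\sup_{x\ge\psi^2/4}\sqrt{\eps(x)}$ for large $\psi$ proves the first assertion, which also settles $p=\infty$. For $p<\infty$, choose $\theta_0=\psi^{-1/p}(\log\psi)^{-2}$ for large $\psi$. Then $u_0-1\in L^p$, and the lower bound is $c\,x^{-\f12(\f1p-\f1q)}(\log x)^{-2}e^{-x}$ for large $x$. This proves the second assertion. \qed

\appendix
\section{Some estimates for the degenerate operator}

For $0<\ell\le1$ we have $\int_\psi^{\psi+\ell}1/m\le2\sqrt\ell$. Comparing $\phi'(\psi)$ with a difference quotient of step $\ell$, we get
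\begin{equation}\label{interp0}
\|\phi'\|_X\le2\ell^{-1}\|\phi\|_X+2\sqrt\ell\,\|m\phi''\|_X.
\end{equation}
For $\phi\in D$, optimizing in $\ell$ and integrating $(|\phi|^2)'$ give
\begin{equation}\label{interp}
\|\phi/m^2\|_X\le\|\phi\|_\Lip\le C\|\phi\|_X^{1/3}\|\phi\|_D^{2/3},\qquad\|\phi\|_X^2\le C\|\phi\|_{L^1}\|\phi\|_D.
\end{equation}

Below, $A=a\p_\psi^2$ has domain $D$, where $a\sim m$ is real. Constants depend only on the bounds for $a/m$. The graph norm of $A$ is equivalent to $\|\cdot\|_D$. The next proof follows the localization idea of Masuda and Stewart \cite{Stewart}.

\begin{lemm}\label{L-res}
If $\lambda\ne0$ and $|\arg\lambda|\le3\pi/4$, then $\lambda-A:D\to X$ is invertible and $\|(\lambda-A)^{-1}g\|_X\le C|\lambda|^{-1}\|g\|_X$.
\end{lemm}

\begin{proof}
Let $\phi\in D$ and $\lambda\phi-a\phi''=g$. Fix $\psi_0>0$. Choose $\ell>0$ with $|\lambda|\ell^2=m_0:=m(\psi_0+\ell)$. For $R\ge1$ put $t=|\psi-\psi_0|/\ell$ and $\zeta=(R+t)^{-1}$. Since $m(k\psi)\le\sqrt k\,m(\psi)$ for $k\ge1$,
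\[
m(\psi)\le m_0\sqrt{1+t},\qquad\f1{m(\psi)}\le\f1{m_0}\Big(1+\sqrt{\f{\psi_0+\ell}\psi}\Big).
\]
The first inequality gives $|\zeta'|^2\le|\lambda|\zeta^2/(Rm)$. The second gives $\int\zeta^2/m\le C\ell/m_0$. To see this, use $\int\zeta^2\le2\ell$ where $\psi\ge(\psi_0+\ell)/4$, and $\zeta\le2\ell/(\psi_0+\ell)$ elsewhere.

Multiply the equation by $\bar\phi\zeta^2/a$ and integrate:
\[
\lambda\int\f{|\phi|^2\zeta^2}a+\int|\phi'|^2\zeta^2=\int\f{g\bar\phi\zeta^2}a-2\int\phi'\bar\phi\,\zeta\zeta'.
\]
In the given sector, $|\lambda\alpha+\beta|\ge c(|\lambda|\alpha+\beta)$ for $\alpha,\beta\ge0$. We apply Young's inequality and fix $R$ large to absorb the term containing $\zeta'$. This gives
\[
|\lambda|\int\f{|\phi|^2\zeta^2}m+\int|\phi'|^2\zeta^2\le\f{C\ell\,\|g\|_X^2}{|\lambda|m_0}=\f{C\|g\|_X^2}{|\lambda|^2\ell}.
\]
On $I=[\psi_0,\psi_0+\ell]$ we have $\zeta\ge c$ and $|\lambda|/m\ge\ell^{-2}$. Therefore
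\[
|\phi(\psi_0)|^2\le\f2\ell\int_I|\phi|^2+2\ell\int_I|\phi'|^2\le C|\lambda|^{-2}\|g\|_X^2.
\]

It remains to prove surjectivity. For $\lambda=1$ and real $g$, solve $-\phi''+\phi/a=g/a$ in $H^1_0(0,n)$ by the Lax--Milgram lemma. The weak maximum principle gives $|\phi|\le\|g\|_X$, and hence $|a\phi''|\le2\|g\|_X$. Letting $n\to\infty$ produces a solution in $D$. The a priori bound and the connectedness of the sector extend invertibility to all $\lambda$ in it.
\end{proof}

By Lemma \ref{L-res} and the theory of sectorial operators with non-dense domain \cite[Section 2.1]{Lunardi}, $A$ generates a holomorphic semigroup on $X$. For $z\neq0$ with $|\arg z|\le\pi/8$ and $k=0,1,2$, it satisfies
\[
\|A^ke^{zA}\|\le C|z|^{-k},\qquad\p_ze^{zA}=Ae^{zA},\qquad A\int_0^ze^{z'A}g\,dz'=e^{zA}g-g.
\]
The following estimate is standard, see \cite[Section 4.3]{Lunardi}. We include the proof in the form used above.

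\begin{lemm}\label{L-maxreg}
Let $T\le1$ and $[g]_X<\infty$, either on $\Sigma_T$ or on $(0,T)$. Then $\cS g(z)=\int_0^ze^{(z-z')A}g(z')\,dz'$ satisfies \eqref{maxreg}. It is the unique classical solution of $\eta_z=A\eta+g$ with $\eta\to0$ in $X$ as $z\to0$. On $\Sigma_T$ it is holomorphic with values in $D$.
\end{lemm}

\begin{proof}
We have
\[
A\cS g(z)=\int_0^1zAe^{(1-\vartheta)zA}\big(g(\vartheta z)-g(z)\big)\,d\vartheta+(e^{zA}-I)g(z),
\]
and the integrand is bounded by $C[g]_X(1-\vartheta)^{-1/2}$. This proves holomorphy and the bound $\|A\cS g\|_X\le C[g]_X$.

For the H\"older seminorm we work on one ray. Absorbing its direction into $A$, we take it to be real. For $t/2\le r<t$ and $d=t-r$,
\begin{align*}
A\cS g(t)-A\cS g(r)={}&\int_0^rA\big(e^{(t-s)A}-e^{(r-s)A}\big)\big(g(s)-g(r)\big)\,ds+\int_r^tAe^{(t-s)A}\big(g(s)-g(t)\big)\,ds\\
&+(e^{tA}-e^{rA})g(r)+(e^{dA}-I)\big(g(t)-g(r)\big).
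\end{align*}
The first term is at most
\[
C[g]_X\int_0^r\f d{(r-s)(t-s)}\sqrt{\f{r-s}r}\,ds\le C[g]_X\sqrt{d/t}.
\]
Each of the other three obeys the same bound directly. The range $r<t/2$ is covered by the supremum bound. Hence $[\cS g]_D\le C[g]_X$.

By Fubini's theorem, $\cS g(t)=\int_0^t(A\cS g+g)$. So $\cS g$ solves the equation, and $[\cS g]_X\le CT[g]_X$. Now \eqref{interp} gives the second half of \eqref{maxreg}. Uniqueness follows by differentiating $s\mapsto e^{(t-s)A}\eta(s)$.
\end{proof}

\end{document}
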